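# Identification of Causal Diffusion Effects under Unrestricted Context and Latent Homophily

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connected units behave alike because they influence one another, because they share unobserved surroundings, and because similar units form ties. Methods that isolate influence have relied on parametric outcome models, time-invariant bias, or negative controls satisfying a completeness condition. We show that none of these is needed in a broad class of latent space networks with bounded expected degree and arbitrary clustering. Contextual shocks may vary freely over space, traits, and time, and units may respond to their neighbors through arbitrary dynamic rules. The key condition is *overlap*: no tie is certain, and outcomes retain some randomness. We first prove that the observed data identify the effect of every local intervention on what units see of their neighbors, including effects that cascade over many periods. We then obtain an estimator that is uniformly consistent from a single network. Finally, we show that identification can fail if ties are certain, group sizes are fixed, or the start of the process is unrecorded, and that no polynomial rate of estimation is possible.

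## 1 Introduction

Whether behavior spreads from one person or place to the next is a central question in the social and health sciences. The answer determines whether a policy aimed at a few units will reach many, and it must usually be sought in observational data.

Two sources of confounding stand in the way (Manski, 1993; Shalizi and Thomas, 2011). Under *contextual confounding*, neighbors are exposed to the same unobserved shocks. Under *latent homophily*, the unobserved traits that produce ties also affect outcomes. Egami (2018) proposes a placebo test for both under structural stationarity, but his bias correction requires the effect and imbalance of the confounders to be constant over time. This leaves a basic question. Can diffusion effects be point identified when both kinds of confounding are present, their effects change arbitrarily over time, and only ties, coarse locations, and outcomes are observed?

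We show that they can, in a standard model of network formation. Units form a Poisson population spread over observed districts. Undirected ties are independent given latent traits, and no tie has probability one. Outcomes are recorded from the start of the process. Theorem 1 states that the data then identify the average causal diffusion effect in every period, and more generally the outcome of any local policy that changes what units see of their neighbors. The population density, the tie probabilities, the contextual shocks, and the response rules are all unknown and may be arbitrarily dependent.

The argument does not recover any unit's traits or context, which is impossible when degrees are bounded. It expresses each counterfactual probability as a limit of signed combinations of observable frequencies. These combinations act as artificial neighbors who display a chosen history. The main difficulty is that, in a clustered network, adding a unit to a configuration changes the probability of everything around it by an amount that depends on the unit's latent traits. A convexity argument lets us fix the position of each added unit and remove this distortion.

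Theorem 2 turns identification into an estimator that is consistent from one network, uniformly over contexts and response rules. Theorem 3 gives the limits of both results.

This article contributes to the literature on peer effects with unmeasured network confounding. The closest nonparametric result is that of Egami and Tchetgen Tchetgen (2024). They identify one-period peer effects given a valid pair of negative controls, the existence of a confounding bridge function, and a completeness condition. We instead assume a model of tie formation, need none of these three conditions, and cover multi-period interventions. McFowland and Shalizi (2023), Auerbach (2022), and Hayes and Levin (2026) adjust for latent positions learned from the network, using linear or partially linear models and growing degrees. Bramoullé et al. (2009), Davezies et al. (2009), and Jochmans (2023) exploit network structure or group sizes in linear-in-means and related models. VanderWeele (2011), Ver Steeg and Galstyan (2013), and Clark (2026) provide bounds and sensitivity analyses. Our result is compatible with the negative result of Shalizi and Thomas (2011), whose argument uses the causal graph of a dyad without a sampling model for the rest of the population.

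The proof also borrows from graph limit theory. Simulating an edge by a linear combination of graphs is the idea behind the connectors of Lovász and Szegedy (2009). We compare positions with the similarity distance (Lovász, 2012), as Auerbach (2022) does. The geometric remainder in Section 4.2 resembles the panel bounds of Chernozhukov et al. (2013), and our lower bound uses moment matching (Lepski et al., 1999).

## 2 A Motivating Example: Adoption across Villages

Suppose that a new product is introduced in a region, as in the microfinance study of Banerjee et al. (2013). A researcher records each household's village, its ties, and the month in which it adopts. She wants to know how much adoption is caused by neighbors' adoption.

A sales agent may visit one street in March, and a crop may fail in another in June. Neither event is recorded, and village-by-month fixed effects absorb neither. Entrepreneurial households may befriend one another and also respond more strongly to their friends. Each village is small and contains many triangles, so neither local shocks nor household traits can be estimated consistently. The model below permits all of these features.

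## 3 The Setup

### 3.1 Networks, Contexts, and Responses

Districts are indexed by $d\in\mathbb Z^k$. Two districts are *adjacent* if $\|d-d'\|_\infty\le1$. Outcomes take finitely many values in periods $t=1,\dots,T$. We fix a set of *feasible* histories of length $T$ and call their initial segments feasible as well. For irreversible adoption, for example, the feasible histories are the nondecreasing ones. We write $|h|$ for the length of a history and $h^t$ for its first $t$ entries.

A *response rule* $\theta$ specifies probabilities $\theta_t(y\mid h,B)$ over the feasible continuations $y$ of a unit's own history $h$. Here $B$ is the multiset of its neighbors' histories through period $t-1$. In period 1, $B$ records only the degree.

A unit's *type* is $x=(d,u,\theta)$, where the latent trait $u$ lies in a compact metric space $\mathcal U$. The trait may include the unit's exact location. Let $X_d$ be the set of types in district $d$. An *environment* $\omega=(\mu,W)$ consists of a measure $\mu$ on types and a symmetric tie probability $W(x,x')$, which depends on districts and traits.

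**Assumption 1 (Latent Space Network).** Given $\omega$, the units form a Poisson process with intensity $\mu$, where $\mu(X_d)\le\Lambda$ for all $d$. Given the types, each pair is tied independently with probability $W(x_i,x_j)$. This probability is zero unless the districts are adjacent.

This is a latent space model (Hoff et al., 2002) with a random population. It covers one large spatial network as well as many separate villages. The measure $\mu$ may have atoms, so block models are included.

**Assumption 2 (Sequential Response).** Given the environment, types, ties, and earlier outcomes, the outcomes in period $t$ are independent, and
$$Y_{it}\sim\theta_{i,t}\big(\cdot\mid Y_i^{t-1},\{Y_j^{t-1}:j\text{ is tied to }i\}\big).$$

The researcher observes districts, ties, and outcomes. The environment is unobserved and may be random, with any distribution.

Under $\mu$, the distribution of $\theta$ may depend on $(d,u)$ in any way. Thus any field of shocks $G_t(d,u)$ is allowed, however rough, persistent, or nonstationary, and it may interact with neighbors' outcomes. The assumptions do exclude shocks attached to realized ties, direct effects of a neighbor's latent traits, and feedback from outcomes to the context or the network.

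### 3.2 Causal Diffusion Effects

Diffusion effects concern what would happen if units saw different behavior among their neighbors. These are edge interventions in the terminology of Shpitser and Tchetgen Tchetgen (2016).

Give each unit an independent uniform random seed. The *local information* of unit $i$ consists of the ties, seeds, outcomes, and districts (relative to that of $i$) within a fixed network distance $\ell\ge1$ of $i$.

**Definition 1 (Policy Value).** A *policy* $g$ specifies, for each period $t$, the outcome that each neighbor shows to $i$, as a function of the local information of $i$ through period $t$. Shown histories must be feasible, and units respond to them in place of the actual histories. Let $\varphi_i\in[0,1]$ be a function of the local information of $i$ through period $T$. The *policy value* is
$$V_g(\omega)=\mathbb E_g\Big[\sum_{i\text{ in district }0}\varphi_i\;\Big|\;\omega\Big].$$

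For example, take binary outcomes and $\varphi_i=Y_{i,t+1}$. Let $g^H$ and $g^L$ show the truth before period $t$, and then show a high or a low fraction of active neighbors. The average causal diffusion effect (ACDE) of Egami (2018) is
$$\tau_{t+1}=\frac{\mathbb E V_{g^H}-\mathbb E V_{g^L}}{\mathbb E\,\mu(X_0)}.$$
A policy that always shows "not adopted" gives adoption in the absence of contagion. A policy that presents a random tenth of the units as adopters, and otherwise shows the truth, gives the total effect of the resulting cascade.

## 4 The Identification Strategy

We state the overlap condition (Section 4.1), illustrate its role (Section 4.2), and then give the results on identification (Section 4.3) and estimation (Section 4.4).

### 4.1 Overlap

Fix $\varepsilon>0$ and a feasible reference history $h^\circ$, such as "never adopts."

**Assumption 3 (Overlap).**

1. $W\le1-\varepsilon$.
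2. $\theta_t(y\mid h,B)\ge\varepsilon$ for every feasible continuation $y$, whenever all but at most one member of $B$ agree with $h^\circ$ through period $t-1$.

The first condition says that even very similar units may fail to be tied. The second restricts only units with at most one neighbor who departs from the reference history. It permits noisy threshold and cascade models in which adoption is certain once several neighbors adopt. The rules satisfying it form a compact metrizable space in the product topology. We restrict types to these rules, so each $X_d$ is compact.

We also need a regularity condition on the odds $w=W/(1-W)$.

**Assumption 4 (Regular Kernel).** For each pair of districts there are continuous maps $\eta,\eta'$ from $\mathcal U$ into a Hilbert space such that $w(x,x')=\langle\eta(u),\eta'(u')\rangle$.

This holds for block models, and for continuous positive definite odds such as $\exp(-\|u-u'\|)$, with or without continuous sociability factors. By the Sobolev embedding, it also holds for every $p$ times continuously differentiable kernel when $\mathcal U=[0,1]^p$. It does not require ties to be informative about traits.

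### 4.2 An Example with Homogeneous Villages

Suppose that villages are separate, have mean size one, and share a known tie probability $p\in(0,1)$. Each has an unobserved context. In period 1, residents are active with a context-specific probability $\gamma\ge\varepsilon$. In period 2, a resident whose only neighbor was active is active with a context-specific probability $r$. The causal quantity is $\mathbb E[r]$. A regression gives the confounded quantity $\mathbb E[r\gamma]/\mathbb E[\gamma]$.

Count the tuples $(i,j_1,\dots,j_L)$ in a village such that $i$ and $j_1$ form an isolated pair, $j_2,\dots,j_L$ have no ties, every $j_l$ is active in period 1, and $i$ is active in period 2. The expected count is
$$p(1-p)^{\binom{L+1}{2}-1}\exp\{(1-p)^{L+1}-1\}\;\mathbb E[r\gamma^L].$$
Because $p<1$, every $\mathbb E[r\gamma^L]$ is identified. Hence so is
$$\mathbb E[r]=\lim_{N\to\infty}\mathbb E\big[r\{1-(1-\gamma)^N\}\big]=\lim_{N\to\infty}\sum_{L=1}^N(-1)^{L-1}\binom NL\mathbb E[r\gamma^L].\tag{1}$$

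Three parts of this calculation fail in general. The units $j_2,\dots,j_L$ need not resemble $j_1$ in their latent traits. The probability of the required pattern of ties is unknown and varies with traits and context. Finally, a neighbor's history depends on its own neighbors, including $i$.

### 4.3 Identification Theorem

**Definition 2 (Pattern Count).** A *pattern* $F$ is a finite simple graph in which each vertex has a district and a feasible history, possibly empty. History lengths at adjacent vertices differ by at most one. The *count* $N_F$ is the number of assignments of distinct units to the vertices such that districts and histories match, all edges of $F$ are ties, and units assigned a nonempty history have no other ties.

**Theorem 1 (Identification of All Policy Values).** *Let $P$ and $Q$ be two distributions of the environment under which Assumptions 1–4 hold. Suppose that $\mathbb E_PN_F=\mathbb E_QN_F$ for every pattern $F$, as is the case when $P$ and $Q$ generate the same distribution of the observed data. Then*
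$$\mathbb E_PV_g=\mathbb E_QV_g$$
*for every policy $g$ and every $\varphi$. In particular, the ACDE is identified in every period.*

The proof is in Appendix A.1. By induction on $s$, it constructs an artificial neighbor who shows any chosen history of length $s$.

To do so, we add $L$ real units to a configuration and give each of them many artificial neighbors showing histories of length $s-1$. The added units then receive identical inputs, so equation (1) can cancel the unknown probability of their history. Signed weights on their many neighbors also force them toward one latent position, where their effect on the probability of the rest of the configuration can be computed and removed.

Not every position can be reached in this way. We can reach those whose profiles of tie odds are extreme points of a certain convex set, and the Krein–Milman theorem shows that these suffice. Finally, each tie affected by the policy is replaced by two artificial neighbors, one for each endpoint.

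### 4.4 Estimation from a Single Network

Fix a family $\mathcal W$ of kernels on $\mathcal U^2$ that satisfy Assumptions 3.1 and 4 and form a compact set in the uniform norm. Let $\Omega$ be the class of environments in which the restriction of $W$ to each pair of adjacent districts lies in $\mathcal W$. No smoothness, stationarity, or mixing condition is placed on $\mu$ or on the context.

For a set $\mathbb D$ of $n$ districts, the target is
$$V_{g,\mathbb D}(\omega)=\frac1n\,\mathbb E_g\Big[\sum_{i\text{ in }\mathbb D}\varphi_i\;\Big|\;\omega\Big].$$
Let $F+d$ be the pattern $F$ with its districts shifted by $d$.

**Theorem 2 (Uniformly Consistent Estimation).** *For every $\delta>0$ there are patterns $F_1,\dots,F_m$ and constants $c_0,\dots,c_m,C_\delta$, depending only on $\delta$, $g$, $\varphi$, and the class $\Omega$, such that*
$$\widehat V=c_0+\frac1n\sum_{d\in\mathbb D}\sum_{l=1}^mc_lN_{F_l+d}$$
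*satisfies, for all $\omega\in\Omega$ and all $\mathbb D$,*
$$\big|\mathbb E[\widehat V\mid\omega]-V_{g,\mathbb D}(\omega)\big|\le\delta,\qquad \operatorname{Var}(\widehat V\mid\omega)\le C_\delta/n .$$

Letting $\delta\to0$ slowly with $n$ gives an estimator whose worst-case mean squared error tends to zero. By Chebyshev's inequality, the interval $\widehat V\pm\{\delta+(C_\delta/(\alpha n))^{1/2}\}$ has coverage at least $1-\alpha$ for every $n$ and every environment, and its length also tends to zero. When the mean district size is bounded below, dividing by its observed value gives consistent estimates per unit. The proof establishes the existence of the coefficients and gives no explicit rate.

## 5 The Limits of Identification

The next result shows that three main features of the model cannot simply be dropped, and that estimation is necessarily slow in the worst case.

**Theorem 3 (Impossibility Results).** *Consider binary outcomes, $T=2$, and the effect of showing all neighbors as active rather than inactive in period 1. Let $\Lambda\ge1$ and $\varepsilon\le1/4$.*

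*(a) If $W=1$ is allowed, the sign of the ACDE is not identified.*

*(b) If every district has a fixed number $m\ge2$ of residents, the sign of the ACDE is not identified, even when $W\le1/2$.*

*(c) If an unrestricted period 0 precedes the recorded periods, a zero ACDE and a positive ACDE can generate the same distribution of the data.*

*(d) Under Assumptions 1–4, suppose that $\mathcal W$ contains the constant kernels $0$ and $1/2$, and let $\tau_{\mathbb D}=V_{g^H,\mathbb D}-V_{g^L,\mathbb D}$. For all large $n$,*
$$\inf_{\widehat\tau}\ \sup_{\omega\in\Omega}\ \mathbb E\big[\,|\widehat\tau-\tau_{\mathbb D}(\omega)|\;\big|\;\omega\big]\ \ge\ n^{-5/\log\log n}.$$

Part (a) identifies the source of information. Shared context reaches similar units whether or not they are tied, whereas diffusion travels only along realized ties. When ties are a deterministic function of location, as with the distance matrix in Egami's (2018) application, this contrast is absent and Theorem 1 does not apply.

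## 6 Concluding Remarks

In a Poisson latent space network with overlap, causal diffusion effects are nonparametrically identified despite latent homophily and arbitrary time-varying contextual confounding. They can also be estimated uniformly from one network of bounded expected degree.

The argument uses rare configurations, and Theorem 3(d) shows that this has an unavoidable cost. Parametric restrictions therefore remain valuable for precision, although identification does not require them. Several questions remain open. One is the exact minimax rate. Others are whether the result extends to unobserved districts, directed ties, or ties that change in response to outcomes.

# Supplementary Appendix: Proofs

## A.1 Proof of Theorem 1

### A.1.1 Setup

Let $S_d$ be the support of $\mu$ on $X_d$, and let $S=\bigcup_dS_d$. All types integrated below lie in $S$ outside a null set. Note that $0\le w\le1/\varepsilon$. For $x,x'$ in the same district, define the continuous pseudometric
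$$\rho(x,x')=\max_{y\in S}|w(x,y)-w(x',y)|.$$
Since $-\log(1-W)=\log(1+w)$,
$$|\log(1-W(x,y))-\log(1-W(x',y))|\le\rho(x,x')\qquad(y\in S).\tag{A1}$$
For a type $x$ with rule $\theta$, a history $h$, and a multiset $B$ of histories of length $|h|-1$, put
$$q(h\,\|\,B;x)=\prod_{t\le|h|}\theta_t(h_t\mid h^{t-1},B^{t-1}).$$

**Diagrams.** A *diagram* $D$ has finite sets $\mathcal C$ of *closed* vertices and $\mathcal O$ of *open* vertices. Each vertex has a district, and each closed vertex $v$ has a nonempty feasible history $h_v$. Every edge has a closed endpoint. There are no loops, and multiple edges are allowed only between a closed and an open vertex.

Each edge at a closed vertex $v$ shows it a feasible history of length $|h_v|-1$. Let $B_v$ be the multiset of these histories. An edge between closed vertices is *truthful* if their history lengths differ by at most one and each is shown an initial segment of the other's history. An edge from a closed vertex $v$ to an open vertex has *level* $|h_v|-1$.

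Given types $x=(x_v)_{v\in\mathcal C}$, define
$$a(y)=\prod_{v\in\mathcal C}(1-W(x_v,y)),\qquad\nu=a\mu,$$
$$Z(x)=\exp\Big\{-\int(1-a)\,d\mu\Big\}\prod_{\{v,v'\}\subset\mathcal C}(1-W(x_v,x_{v'})).$$
Thus $\nu$ is the intensity of units tied to no closed vertex. It depends on $x$, but it has the same support and null sets as $\mu$. Let $z$ denote the types of the open vertices. For a function $f$, set
$$I_D(f)=\mathbb E\int f(\nu,W,z)\prod_{\text{edges}}w\ \prod_{v\in\mathcal C}q(h_v\,\|\,B_v;x_v)\ Z(x)\,\nu^{\mathcal O}(dz)\,\mu^{\mathcal C}(dx).\tag{A2}$$
Each type ranges over its vertex's district, $w$ is evaluated at the types of the endpoints, and $\mathbb E$ is over the environment.

**Geometric functions.** Let $H$ be a finite simple graph with a district at each vertex and with $m$ labeled, pairwise nonadjacent vertices. Place these at support points $z_1,\dots,z_m$. Let $t_H(\nu,W,z)$ be the integral of $\prod_{\text{edges of }H}W$ over the other vertices against $\nu$. For fixed districts of the labeled vertices, the $t_H$ form a countable family of bounded functions that is closed under products.

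A function of $(\nu,W,z)$ is *geometric* if it is measurable with respect to the $\sigma$-field generated by the $t_H$. A *monomial* is a product of $W(z_r,z_s)$ over a set of pairs of distinct open vertices.

We call $D$ *identified* if $I_D(f)$ is the same under $P$ and $Q$ for every bounded geometric $f$. We will show that every diagram is identified. The following lemmas are proved in Section A.2.

**Lemma 1.** *(a) If $f\ge0$ is geometric in $(z,y)$, then $\int_{X_d}f\,\nu(dy)$ and $\int_{X_d}W(z_r,y)f\,\nu(dy)$ are geometric in $z$.*

*(b) $W(z_r,z_s)$ is geometric, including when $r=s$.*

*(c) If $f$ is geometric and continuous in $y$, then $\max_{y\in S_d}f$ is geometric. In particular, $\rho$ is geometric.*

**Lemma 2.** *(a) $D$ is identified if $I_{D'}(f)$ agrees under $P$ and $Q$ for every $D'$ obtained from $D$ by adding isolated open vertices and every monomial $f$.*

*(b) Form a finite linear combination of the integrands of identified diagrams with the same vertices, and multiply it by a possibly unbounded geometric $f$. If the result is absolutely integrable under both $P$ and $Q$, the two integrals agree.*

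For the next lemma, fix a district $d$ and $\delta\in(0,1)$. A *recipe* consists of integers $R\ge1$ and $0\le J\le R$, districts for points $y_1,\dots,y_R$ of which the first $J$ equal $d$, and rational numbers $\alpha_j,c_{jr}$ for $j\le J$ and $r\le R$, with $\sum_j|\alpha_j|\le1$. For $x\in S_d$, put
$$\psi_j(x)=\sum_{r\le R}c_{jr}\,w(x,y_r).$$
A tuple $y$ of support points in these districts is *good for* $z\in S_d$ if
$$\max_{x\in S}\Big|w(x,z)-\sum_{j\le J}\alpha_jw(x,y_j)\Big|<\delta\tag{A3}$$
and, for each $j\le J$,
$$\max_{S_d}\psi_j>1,\qquad\min_{S_d}\psi_j>-1,\qquad\max_{x\in S_d}\min\{\psi_j(x)-1,\ \rho(x,y_j)-\delta\}<0.\tag{A4}$$

**Lemma 3.** *For every environment and every $z\in S_d$, some recipe has a set of good tuples of positive $\mu^R$-measure.*

**Lemma 4.** *Let $S_d$ and $S_{d'}$ be nonempty and let $\delta>0$. There are $R$ and rational numbers $c_{rs}$ such that*
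$$\max_{x\in S_d,\,x'\in S_{d'}}\Big|w(x,x')-\sum_{r,s\le R}c_{rs}\,w(x,y_r)\,w(x',y'_s)\Big|<\delta\tag{A5}$$
*for a set of $(y,y')\in S_{d'}^R\times S_d^R$ of positive measure.*

### A.1.2 Truthful Diagrams of Level Zero

Suppose that all edges between closed vertices are truthful and all other edges have level zero.

First assume that there are no multiple edges, and let $f$ be a monomial. Give the open vertices empty histories and add the edges of $f$. This yields a pattern $F$, and we claim that $I_D(f)=\mathbb EN_F$.

By the multivariate Mecke equation (Last and Penrose, 2017, Theorem 4.4), the expected count given $\omega$ is computed by adding units of specified types to the Poisson population and integrating, against $\mu$, the probability that they match $F$. The closed units have no ties to the original population with probability $\exp\{-\int(1-a)\,d\mu\}$. Each pair of added units containing a closed unit contributes $1-W$, multiplied by $w$ if it is an edge. Pairs of open units contribute $f$. Finally, the pattern specifies every input to every recorded outcome. By Assumption 2 and the chain rule over periods, the histories therefore have probability $\prod_vq(h_v\,\|\,B_v;x_v)$. This proves the claim, and Lemma 2(a) shows that $D$ is identified.

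Now allow multiple edges. Reattach each edge between a closed vertex $v$ and an open vertex of type $z$ to a new open vertex of its own, of type $y$, in the same district. For each such edge, multiply $f$ by
$$\mathbf 1\{\rho(z,y)<\delta\}\big/\nu\{y':\rho(z,y')<\delta\}.$$
The new diagram has no multiple edges. Integrating out $y$ replaces $w(x_v,z)$ by a number within $\delta$ of it. Applying Lemma 2(b) and letting $\delta\to0$ shows that $D$ is identified.

### A.1.3 Truthful Diagrams of Any Level

We continue to assume that all edges between closed vertices are truthful. We use induction on the largest level $s$ and, for given $s$, on the number of edges of that level. By Lemma 2(a), it suffices to show that $I_D(f)$ agrees under $P$ and $Q$ for monomials $f$.

Choose an edge of the largest level $s\ge1$. It joins a closed vertex $v$ to an open vertex in some district $d$, whose type we denote by $z_0$, and it shows $v$ a history $b$ of length $s$. Write
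$$I_D(f)=\int w(x_v,z_0)\,dm,$$
where the finite measure $m$ on $(\omega,x,z)$ contains all other factors of (A2). We will construct a bounded function $\widehat w$, close to $w(x_v,z_0)$, such that $\int\widehat w\,dm$ agrees under $P$ and $Q$.

**Step 1 (Choose a recipe and sample a good tuple).** Fix $\delta\in(0,1)$ and enumerate the recipes. Let $\mathcal E_n$ be the event that recipe $n$ is the first whose set $A$ of good tuples for $z_0$ has positive measure. By Lemma 3 these events form a partition. By Lemma 1, $\mathbf 1_{\mathcal E_n}$ and $\mathbf 1_A$ are geometric. Neither changes when the intensity is replaced by an equivalent measure.

On $\mathcal E_n$, for an intensity $\lambda$ equivalent to $\mu$, define the probability measure
$$\pi^\lambda(dy)\ \propto\ \mathbf 1_A(y)\prod_{r\le R}\frac{\lambda(dy_r)}{\lambda\{y':\rho(y_r,y')<\delta/R\}}.$$
The normalizing constant is positive. It is finite because the support in each district can be partitioned into finitely many sets of $\rho$-diameter less than $\delta/R$, each of which contributes at most one to the corresponding factor. The density of $\pi^\lambda$ with respect to $\lambda^R$ is a geometric function of $(\lambda,W,z_0,y)$.

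Suppose that $d\lambda/d\mu$ is a product of $K$ factors $1-W(x',\cdot)$ with $x'\in S$. By (A1), each of the $R$ factors above differs from its version under $\mu$ by a ratio within $\exp(\pm K\delta/R)$. Hence
$$\exp(-2K\delta)\le d\pi^\lambda/d\pi^\mu\le\exp(2K\delta).\tag{A6}$$
This bound does not depend on the recipe.

**Step 2 (Replace the edge).** Fix $n$, an index $j\le J$, an integer $L\ge1$, and an even integer $M$. Write $\psi=\psi_j$, $y^*=y_j$, and $\psi^*=\max_{S_d}\psi$. Let $b'$ and $b^\circ$ be the initial segments of length $s-1$ of $h_v$ and $h^\circ$.

Delete the chosen edge. Add $R$ open vertices with types $y_1,\dots,y_R$. Add $L$ closed vertices in district $d$, each with history $b$, with types $\xi_1,\dots,\xi_L$. Then add the following edges.

- Join the first new closed vertex to $v$ by a truthful edge. It shows $b$ to $v$ and $b'$ to the new vertex.
- Give each other new closed vertex one edge to a new open vertex, showing $b'$.
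- Give every new closed vertex $M$ further edges to new open vertices, showing $b^\circ$.

For each edge of the last two kinds, sum over its open endpoint $r\le R$ with coefficient $c_{jr}$. Every diagram in this sum is identified by induction, because its new edges to open vertices have level $s-1$.

The inputs of the old vertices are unchanged, and all new closed vertices have the same inputs. The sum of the new edge and response factors is therefore
$$w(x_v,\xi_1)\prod_{l=2}^L\psi(\xi_l)\prod_{l=1}^L\psi(\xi_l)^Mq_M(\xi_l),$$
where $q_M(\xi)=q(b\,\|\,\{b',b^\circ,\dots,b^\circ\};\xi)$, with $M$ copies of $b^\circ$. By Assumption 3.2, $\varepsilon^T\le q_M\le1$.

**Step 3 (Cancel the effect on the rest of the diagram).** Put
$$\beta(\cdot)=\prod_{l\le L}(1-W(\xi_l,\cdot)),\qquad\bar\beta(\cdot)=(1-W(y^*,\cdot))^L.$$
In the new diagrams, the intensity of open vertices is $\nu'=\beta\nu$, and $Z$ is multiplied by
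$$\exp\Big\{-\int(1-\beta)\,d\nu\Big\}\prod_la(\xi_l)\prod_{l<l'}(1-W(\xi_l,\xi_{l'})).$$
With $\mathcal O$ still denoting the old open vertices, define, for $y\in A$,
$$\Gamma=(\psi^*)^{L-1}\Big[\frac{\int_{X_d}\psi^M\,d\nu'}{\bar\beta(y^*)}\Big]^L(1-W(y^*,y^*))^{\binom L2}\exp\Big\{-\int(1/\bar\beta-1)\,d\nu'\Big\}\prod_{o\in\mathcal O}\bar\beta(z_o).$$
By Lemma 1, this is a positive geometric function of $(\nu',W,z,y)$. Multiply the sum from Step 2 by the geometric function
$$f\cdot\mathbf 1_{\mathcal E_n}\cdot\frac{d\pi^{\nu'}}{d(\nu')^R}(y)\cdot\frac1\Gamma,$$
which is taken to be zero for $y\notin A$.

Let $\kappa$ be the probability measure on $S_d$ proportional to $\psi^M\mu$. Substitution shows that the resulting integral is $\int\mathbf 1_{\mathcal E_n}G_{njLM}\,dm$, where
$$G_{njLM}=\iint w(x_v,\xi_1)\prod_{l\le L}q_M(\xi_l)\ \Upsilon\ \kappa^L(d\xi)\,\pi^\mu(dy)$$
and
$$\Upsilon=\frac{d\pi^{\nu'}}{d\pi^\mu}(y)\prod_{l\ge2}\frac{\psi(\xi_l)}{\psi^*}\prod_l\frac{a(\xi_l)\bar\beta(y^*)}{\int a\beta\,d\kappa}\prod_{l<l'}\frac{1-W(\xi_l,\xi_{l'})}{1-W(y^*,y^*)}\prod_{o\in\mathcal O}\frac{\beta(z_o)}{\bar\beta(z_o)}\ \exp\Big\{\int\Big(\frac\beta{\bar\beta}-1\Big)d\nu\Big\}.$$

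Below, $C_L$ denotes constants that depend only on $L,D,\varepsilon,\Lambda$, and $k$. We have $|\psi|\le\psi^*$ by (A4), and $1-W\in[\varepsilon,1]$. The last integrand in $\Upsilon$ vanishes outside the $3^k$ districts adjacent to $d$. Together with (A6), these facts give $|\Upsilon|\le C_L$. By Lemma 2(b), $\int\mathbf 1_{\mathcal E_n}G_{njLM}\,dm$ agrees under $P$ and $Q$.

**Step 4 (Let $M$ grow).** Fix $(\omega,x,z)$ and $y\in A$. If $1<c<c'<\psi^*$, then $\mu\{\xi\in S_d:\psi(\xi)>c'\}>0$. Since $\psi>-1$,
$$\kappa\{\psi\le c\}\le\frac{\Lambda\,(c/c')^M}{\mu\{\xi\in S_d:\psi(\xi)>c'\}}\longrightarrow0.$$
Thus $\psi/\psi^*\to1$ in $\kappa$-probability. By (A4), also $\kappa\{\xi:\rho(\xi,y^*)<\delta\}\to1$.

Suppose that every $\xi_l$ is within $\delta$ of $y^*$. By (A1), each of the ratios
$$\frac{a(\xi_l)}{a(y^*)},\qquad\frac{1-W(\xi_l,\xi_{l'})}{1-W(y^*,y^*)},\qquad\frac{\beta}{\bar\beta}\ \text{ on }S$$
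lies within $C_L\delta$ of one. The ratio $\int a\beta\,d\kappa/\{a(y^*)\bar\beta(y^*)\}$ lies within $C_L\delta+o(1)$ of one. Moreover, $|w(x_v,\xi_1)-w(x_v,y^*)|<\delta$. Using (A6) and the bound on $\Upsilon$, we obtain
$$\limsup_{M\to\infty}\Big|G_{njLM}-\int w(x_v,y_j)\,\bar q^{\,L}\,\pi^\mu(dy)\Big|\le C_L\delta,\qquad\bar q=\int q_M\,d\kappa.\tag{A7}$$
The number $\bar q\in[\varepsilon^T,1]$ depends on $j$, $y$, and $M$, but not on $L$. It need not converge as $M$ grows.

**Step 5 (Cancel the probability of the history).** For $N\ge1$, set
$$\widehat w=\sum_n\mathbf 1_{\mathcal E_n}\sum_{j\le J}\alpha_j\sum_{L=1}^N(-1)^{L-1}\binom NLG_{njLM},$$
where $J$ and the $\alpha_j$ belong to recipe $n$. Since $\sum_j|\alpha_j|\le1$, the function $\widehat w$ is bounded uniformly over recipes, $\delta$, and $M$. Therefore $\int\widehat w\,dm$ agrees under $P$ and $Q$.

The binomial identity in (1), together with (A7) and (A3), gives
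$$\limsup_{M\to\infty}|\widehat w-w(x_v,z_0)|\le C_N\delta+\varepsilon^{-1}(1-\varepsilon^T)^N.$$
Apply the reverse Fatou lemma under both $P$ and $Q$. Then let $\delta\to0$, and finally $N\to\infty$. This shows that $I_D(f)$ agrees under $P$ and $Q$, completing the induction.

### A.1.4 Arbitrary Diagrams

We now use induction on the number of edges between closed vertices that are not truthful. Let such an edge join $v$ in district $d$ to $v'$ in district $d'$, and fix $\delta>0$. Enumerate the choices $(R,(c_{rs}))$. Let $\mathcal E_n$ be the event that choice $n$ is the first for which the set $A$ of tuples satisfying (A5) has positive measure. By Lemmas 1 and 4, these events are geometric and partition the relevant environments.

Delete the edge and add $2R$ open vertices with types $y,y'$. Join $v$ to the vertex of type $y_r$ and $v'$ to the vertex of type $y'_s$, showing each the history that the deleted edge showed it. Sum over $r,s$ with coefficients $c_{rs}$, and multiply $f$ by $\mathbf 1_{\mathcal E_n}\mathbf 1_A/\nu^{2R}(A)$.

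The new diagrams are identified by induction. The quantities $\nu$, $Z$, and $q$ are unchanged. Integrating out $(y,y')$ and summing over $n$ replaces $w(x_v,x_{v'})$ by a number within $\delta$ of it. Applying Lemma 2(b) and letting $\delta\to0$ shows that $D$ is identified.

### A.1.5 From Diagrams to Policy Values

Fix a unit $i$ in district 0. Modify the policy so that every unit at distance greater than $(T-1)\ell$ from $i$ is shown $h^\circ$ by all its neighbors. Run both processes with the same randomness. By induction on $t$, outcomes through period $t$ are unchanged within distance $(T-t+1)\ell$ of $i$. Hence $\varphi_i$ is unchanged.

Call the units within distance $T\ell$ of $i$ closed, and their remaining neighbors open. These units and all ties with a closed endpoint form an almost surely finite rooted graph $G$ with district labels. Under the modified policy, $\varphi_i$ and everything shown to closed units depend only on $G$, the seeds, and the outcomes of closed units. Averaging over the seeds gives
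$$\mathbb E_g[\varphi_i\mid\text{types, ties}]=\sum c(G,h,B)\prod_{v\text{ closed}}q(h_v\,\|\,B_v;x_v).$$
The sum is over actual and shown histories, and the coefficients are known and nonnegative.

Sum over the isomorphism classes of $G$, divide by their numbers of automorphisms, and apply the Mecke equation as in Section A.1.2. We obtain
$$\mathbb EV_g=\sum_Dc_DI_D(1),\tag{A8}$$
where the $c_D\ge0$ do not depend on the distribution of the environment. Every term agrees under $P$ and $Q$. ∎

## A.2 Proofs of the Lemmas

**Proof of Lemma 1.** Part (a) holds for $f=t_H$. Indeed, adding an edge between $z_r$ and $y$ keeps the graph simple, and integration removes the label from $y$. The functional monotone class theorem and monotone convergence give the general case.

For (b), take $z,y\in S_d$ and put
$$\zeta=W(z,\cdot)-W(y,\cdot),\qquad(\mathsf T\zeta)(x)=\int W(x,\cdot)\,\zeta\,d\nu,\qquad\Delta(z,y)=\int(\mathsf T\zeta)^2\,d\nu.$$
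Expanding the square writes $\Delta$ as a finite combination of $t_H$ for four-cycles and four-edge paths. Thus $\Delta$ is geometric and continuous.

If $\Delta(z,y)=0$, the continuous function $\mathsf T\zeta$ vanishes on $S$. Then $\int\zeta^2d\nu=(\mathsf T\zeta)(z)-(\mathsf T\zeta)(y)=0$, so $W(z,\cdot)=W(y,\cdot)$ on $S$. By compactness of $S_d$, it follows that
$$W(z_r,z_s)=\lim_{n\to\infty}\frac{\int_{X_d}W(z_s,y)\,\mathbf 1\{\Delta(z_r,y)<1/n\}\,\nu(dy)}{\int_{X_d}\mathbf 1\{\Delta(z_r,y)<1/n\}\,\nu(dy)},$$
where $d$ is the district of $z_r$. The denominator is positive because $z_r\in S_d$. Part (a) now gives (b).

For (c), note that $\max_{S_d}f>c$ if and only if $\int_{X_d}\mathbf 1\{f>c\}\,\nu(dy)>0$. ∎

**Proof of Lemma 2.** For (a), consider the image of the finite measure in (A2) under the map $(t_H)_H$. It lives on a countable product of compact intervals, so it is determined by its mixed moments. Each moment has the form $I_D(t_H)$. Treating the unlabeled vertices of $H$ as new open vertices writes this as $I_{D'}(f)$ for a monomial $f$.

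For (b), apply the definition of identification to $f\,\mathbf 1\{|f|\le n\}$ and use dominated convergence for the combined integrand. ∎

**Proof of Lemma 3.** Let $S'$ be the union of the supports in the districts adjacent to $d$. Write $w_x=w(x,\cdot)\in C(S')$, so that $\|w_x-w_{x'}\|_\infty=\rho(x,x')$. The set $\mathcal R=\{w_x:x\in S_d\}$ is norm compact. So is the closed convex hull $\mathcal K$ of $\mathcal R\cup(-\mathcal R)$. If $\mathcal K=\{0\}$, take $J=0$ and a single point $y_1\in S_d$.

Otherwise we use two classical facts (Rudin, 1991, Theorems 3.23 and 3.25). By the Krein–Milman theorem, a compact convex set is the closed convex hull of its extreme points. By Milman's theorem, if a compact set has compact closed convex hull, then it contains every extreme point of that hull.

Since $\mathcal K$ is symmetric, there are points $y_1,\dots,y_J\in S_d$ and rational $\alpha_j$ with $\sum_j|\alpha_j|\le1$ such that each $w_{y_j}$ is an extreme point of $\mathcal K$ and (A3) holds. Each $w_{y_j}$ is nonnegative and nonzero. It therefore lies outside the compact set
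$$\mathcal K_j=\{0\}\cup(-\mathcal R)\cup\{w_x:x\in S_d,\ \rho(x,y_j)\ge\delta\}\subset\mathcal K.$$
It also lies outside the closed convex hull of $\mathcal K_j$. Otherwise it would be extreme in that hull, contradicting Milman's theorem.

By separation and rescaling, some continuous linear functional $\chi_j$ satisfies $\chi_j(w_{y_j})>1>\max_{\mathcal K_j}\chi_j$. Because $\mathcal K$ is equicontinuous, $\chi_j$ can be approximated uniformly on $\mathcal K$ by a rational combination of finitely many point evaluations, preserving these inequalities. Append the evaluation points to the tuple. The resulting functions $\psi_j(x)=\chi_j(w_x)$ satisfy (A4).

Conditions (A3) and (A4) are strict inequalities between continuous functions of the tuple. The good tuples thus form a nonempty relatively open subset of a product of supports, which has positive measure. ∎

**Proof of Lemma 4.** Write $w(x,x')=\langle\eta(x),\eta'(x')\rangle$. Project $\eta'$ onto the closed span of $\eta(S_d)$. Then project $\eta$ onto the closed span $\mathbb H$ of the new $\eta'(S_{d'})$. Inner products on $S_d\times S_{d'}$ are unchanged, and both families now have closed span $\mathbb H$.

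By compactness, there is a finite orthonormal set $(e_i)$ in $\mathbb H$ such that
$$\sum_i\langle\eta(x),e_i\rangle\langle e_i,\eta'(x')\rangle$$
is uniformly within $\delta/2$ of $w(x,x')$. Approximate $e_i$ in the first factor by a rational combination of vectors $\eta'(y_r)$, and in the second factor by a rational combination of vectors $\eta(y'_s)$. This gives (A5) for one tuple. The set of such tuples is relatively open, so it has positive measure. ∎

This is the only place where we use more of Assumption 4 than continuity. For general continuous kernels, the statement of Lemma 4 is a form of the approximation problem, which Enflo (1973) answered negatively. We do not know whether continuity alone suffices for Theorem 1.

## A.3 Proof of Theorem 2

**Step 1 (Continuity).** Give $\Omega$ the topology of weak convergence of $\mu$ on each district and uniform convergence of $W$ on each pair of districts. It is compact, metrizable, and invariant under shifts.

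For a fixed environment and a monomial $f$, expression (A2) is the integral of a continuous function against a product of copies of $\mu$. Along a convergent sequence of environments, these integrands converge uniformly. For the term $\int(1-a)\,d\mu$, this follows from equicontinuity in $x$. Hence (A2) is continuous in $\omega$. In particular, so is $\Phi_F(\omega)=\mathbb E[N_F\mid\omega]$.

Let $N^*$ be the number of units within lattice distance $T\ell+1$ of district 0. It is Poisson with uniformly bounded mean. In (A8), diagrams with more than $m$ vertices contribute at most $\mathbb E[N^*\mathbf 1\{N^*>m\}\mid\omega]$. The series therefore converges uniformly, and $V_g$ is continuous.

**Step 2 (Bias).** Suppose that $V_g$ is not in the uniform closure of the span of $1$ and the $\Phi_F$. By the Hahn–Banach and Riesz theorems, some finite signed measure on $\Omega$ annihilates $1$ and every $\Phi_F$ but not $V_g$. It has total mass zero, so it is a multiple of $P-Q$ for probability measures $P$ and $Q$. This contradicts Theorem 1.

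Thus $\sup_\Omega|V_g-c_0-\sum_lc_l\Phi_{F_l}|\le\delta$ for some finite combination. Applying this bound to each shift of $\omega$ and averaging over $\mathbb D$ bounds the bias.

**Step 3 (Variance).** The count $N_{F_l+d}$ is determined by the units, ties, and outcome randomness within lattice distance $T+1$ of the districts of $F_l+d$. Given $\omega$, the summands of $\widehat V$ are therefore independent beyond a fixed range. Each count is bounded by a fixed power of a Poisson variable with bounded mean. The variance of $\widehat V$ is thus at most $C_\delta/n$. ∎

## A.4 Proof of Theorem 3

**Construction for (a), (b), and (d).** There are no ties between districts. Each district has a single type, of mass one, determined by a context $(\gamma,\sigma)\in[1/4,3/4]\times\{-1,1\}$. Residents are active in period 1 with probability $\gamma$. In period 2, they are active with probability
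$$\frac12+\frac\sigma4\,\mathbf 1\{\text{the unit has exactly one neighbor, who was active in period 1}\}.$$
The effect in the district is $\sigma/4$ times the probability of having degree one.

For an integer $m\ge2$ and $r=0,\dots,m$, let
$$\gamma_r=\frac14+\frac r{2m},\qquad c_r=(-1)^r\binom mr\frac1{\gamma_r}.$$
Under $P^\pm$, contexts are independent across districts and equal $(\gamma_r,\pm(-1)^r)$ with probability proportional to $|c_r|$.

Consider a district with $N\le m$ residents, of whom $A$ are active in period 1. Given the context, the probability of its data is $\gamma^A(1-\gamma)^{N-A}(p_0+\sigma p_1)$. The numbers $p_0,p_1$ do not depend on the context, and $p_1=0$ if $A=0$. For $A\ge1$, the difference between the probabilities under $P^+$ and $P^-$ is proportional to
$$\sum_r(-1)^r\binom mr\gamma_r^{A-1}(1-\gamma_r)^{N-A}.$$
This vanishes, since it is an $m$th finite difference of a polynomial of degree $N-1<m$. The two laws therefore agree on districts with at most $m$ residents.

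On the other hand, the finite difference formula for $1/\gamma$ gives
$$\sum_rc_r=\frac{m!\,(2m)^{-m}}{\prod_r\gamma_r}\ge(2e)^{-m},\qquad\text{while}\qquad\sum_r|c_r|\le4\cdot2^m.$$
Hence
$$\mathbb E_{P^+}\sigma=-\mathbb E_{P^-}\sigma\ge(4e)^{-m}/4.\tag{A9}$$

**Part (a).** Let $W=1$ within districts and take $m=2$. Units of degree one occur only when $N=2$, so $\sigma$ plays no role in larger districts. The distribution of $\gamma$ is the same under $P^+$ and $P^-$. The laws of the data therefore coincide, while the effects have opposite signs by (A9).

**Part (b).** Let $W=1/2$ within districts and fix $N=m$. Again the laws coincide and the effects have opposite signs.

**Part (d).** Let $W=1/2$ within districts, leave districts outside $\mathbb D$ empty, and take $m=\lceil2\log n/\log\log n\rceil$. The total variation distance between the two laws of the data is at most $n\Pr(N>m)\le n/(m+1)!$, which tends to zero.

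The target $\tau_{\mathbb D}$ equals $e^{-1/2}/8$ times the average of $\sigma$ over $\mathbb D$. Under $P^\pm$, it has mean $\pm a_n$, where $a_n\ge e^{-1/2}(4e)^{-m}/32$. Its standard deviation is $O(n^{-1/2})=o(a_n)$.

Under at least one of the two laws, any estimator therefore errs by at least $a_n/2$ with probability at least $1/2-o(1)$. Its worst-case risk is at least $a_n/5$ for large $n$. Since $2\log(4e)<5$, the claim follows.

**Part (c).** Use a single type of mass one in each district, with $W=1/2$ within districts and $W=0$ across them. In the unrecorded period, a unit of degree one draws $Y_{i0}=\pm1$ with equal probability, and every other unit has $Y_{i0}=0$. Let $\Pr(Y_{i1}=1\mid Y_{i0})=1/2+Y_{i0}/4$.

If $i$ has a single neighbor $j$ and $Y_{j0}\ne0$, let its probability of being active in period 2 be
$$\frac12+\frac{Y_{j0}}4\ \text{ in the first model},\qquad\frac12+\frac{2Y_{j1}-1}8\ \text{ in the second}.$$
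Otherwise let this probability be $1/2$.

The models differ only on isolated pairs. In such a pair, $(Y_{j0},Y_{j1},Y_{i2})$ is independent of $(Y_{i0},Y_{i1},Y_{j2})$, and $\mathbb E[Y_{j0}\mid Y_{j1}]=(2Y_{j1}-1)/2$. The recorded data thus have the same law in both models. The ACDE is zero in the first and positive in the second. ∎
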